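\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ric}{\mathrm{r}}
\newcommand{\sca}{\mathrm{s}}
\newcommand{\ein}{\mathrm{e}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Db}{\bar D}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title[Weakly Einstein K\"ahler surfaces]{Weakly Einstein K\"ahler surfaces\\ of constant scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Derdzinski, Kim and Park that a scalar-flat K\"ahler surface whose Weyl tensor annihilates the Ricci form is Ricci-flat or conformally flat. The result is local, and shows that no proper weakly Einstein K\"ahler surface is anti-self-dual. We also prove that every compact weakly Einstein K\"ahler surface of constant scalar curvature is Einstein or conformally flat. In contrast, we exhibit an infinite-dimensional family of noncompact examples with nonconstant scalar curvature.
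\end{abstract}

\maketitle

\section{Introduction}\label{in}
A Riemannian four-manifold is \emph{weakly Einstein}, in the terminology of Euh, Park and Sekigawa \cite{EPS}, if $R_{ikpq}R_j{}^{kpq}$ is proportional to $g_{ij}$ at every point. Einstein metrics have this property \cite{EPS}, and so do the conformally flat scalar-flat ones \cite{GHMV}. All other weakly Einstein metrics are called \emph{proper} \cite{DPS}.

Derdzinski, Euh, Kim and Park \cite{DEKP} constructed proper weakly Einstein K\"ahler surfaces, and showed that such a surface is never locally homogeneous or self-dual. Two existence problems have remained open: can it be anti-self-dual, and can it be compact?

For K\"ahler surfaces, anti-self-duality means vanishing of the scalar curvature. Derdzinski, Kim and Park \cite{DKP} conjectured that the first problem has a negative answer. They verified this when the surface is compact, when a Ricci eigendistribution is integrable, and when the norms of the Ricci and Weyl tensors are functionally dependent. Our main result is their conjecture in full. It involves no global hypothesis.

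\begin{thm}\label{local}
Let a scalar-flat K\"ahler surface be weakly Einstein or, equivalently, let its Weyl tensor annihilate its Ricci form. Then it is Ricci-flat, or locally isometric to a product of two real surfaces with opposite nonzero constant Gaussian curvatures.
\end{thm}

Together with \cite[Theorem 1.2]{DEKP}, which covers the other orientation, this has the following consequence.

\begin{cor}\label{half}
No proper weakly Einstein K\"ahler surface is half conformally flat.
\end{cor}

The second problem is raised in \cite[Sect.\,1]{DEKP}. It is settled there for surfaces with a nonconstant transnormal function having a holomorphic gradient, and in \cite{DKP} for scalar-flat surfaces. We settle it for all metrics of constant scalar curvature.

\begin{thm}\label{cpact}
A compact weakly Einstein K\"ahler surface of constant scalar curvature is either Einstein, or an isometric quotient of the product of a sphere and a hyperbolic plane with opposite constant Gaussian curvatures.
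\end{thm}

The substance of Theorem~\ref{cpact} lies in the case of negative scalar curvature, where the Bochner formula has the wrong sign. We do not know whether compactness can be dropped when the scalar curvature is a nonzero constant. The compact problem with nonconstant scalar curvature also remains open.

With no assumption on the scalar curvature, local solutions are more plentiful than the finite-dimensional family of \cite{DEKP} suggests.

\begin{thm}\label{exmpl}
For any nonconstant holomorphic function $\tau$ of $\zeta$, mapping a domain $\Sigma\subseteq\mathbb C$ into the upper half-plane,
\[
g=\frac{|d\zeta|^2+|du+\tau\,dv|^2}{\im\tau}
\]
is a proper weakly Einstein K\"ahler metric on $\Sigma\times\mathbb R^2$, with scalar curvature $-2|\tau'|^2/\im\tau$. The local isometry types of these metrics form an infinite-dimensional family.
\end{thm}

The overdetermined system behind Theorem~\ref{local} was set up in \cite{DKP}, and its first constraints were found there (Remark~\ref{known}). We rewrite it using weighted derivatives, as in the calculus of Geroch, Held and Penrose \cite{GHP}, and exploit the Ricci identities, as was done for almost-K\"ahler four-manifolds in \cite{AAD}. The new point is that the \emph{imaginary parts} of the next two integrability conditions form a homogeneous linear system in two unknowns. A conservation law forces both unknowns to vanish (Sect.\,\ref{rl}). What is left is a system in two real variables, which is inconsistent (Sect.\,\ref{pl}). For Theorem~\ref{cpact} we show that, when the scalar curvature is a negative constant, the norm of a nonzero Einstein tensor can have neither a zero nor a positive minimum.

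\section{Notation and preliminaries}\label{pr}
Manifolds are connected, and tensor fields smooth. We write $R,W,\ric,\sca$ and $\ein=\ric-\sca g/4$ for the curvature, Weyl and Ricci tensors, the scalar curvature, and the Einstein tensor of a K\"ahler surface $(M,g)$. Three known facts will be used.
\begin{itemize}
\item[(A)] The metric is weakly Einstein if and only if $R\ric$, defined below, is a functional multiple of $g$. When $\sca=0$, this holds if and only if $W$ annihilates the Ricci form \cite[Theorem 5.1]{DEKP}.
\item[(B)] If $W=0$, the metric is locally a product of two real surfaces with opposite constant Gaussian curvatures \cite{tanno}.
\item[(C)] If $\sca$ is constant, $g$ is real-analytic in holomorphic coordinates, since its local potentials satisfy an analytic elliptic equation \cite{morrey}.
\end{itemize}

By a \emph{frame} we mean a local unitary frame $v_1,v_2$ of $T^{1,0}M$, with the dual coframe $\theta^1,\theta^2$. Its connection and curvature forms are given by
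\[
\nabla v_i=\Gamma_i^j\,v_j,\qquad
\Omega_i^j=d\Gamma_i^j+\Gamma_k^j\wedge\Gamma_i^k=R_{i\bar jk\bar l}\,\theta^k\wedge\bar\theta^l.
\]
We set
\[
A=R_{1\bar11\bar1},\quad B=R_{1\bar12\bar2},\quad C=R_{2\bar22\bar2},\quad
E=R_{2\bar12\bar1},\quad F=R_{2\bar11\bar1},\quad F'=R_{2\bar12\bar2}.
\]
Thus $A$ and $C$ are holomorphic sectional curvatures, and
\[
\ric_{1\bar1}=A+B,\quad \ric_{2\bar2}=B+C,\quad \ric_{2\bar1}=F+F',\quad \sca=2(A+2B+C).
\]

The curvature acts on Hermitian tensors $h$ by $[Rh]_{i\bar j}=R_{i\bar jk\bar l}h_{l\bar k}$, so that $Rg=\ric$. For traceless $h$, let $\cL h$ be the traceless part of $Rh+\sca h/4$. According to (A),
\begin{equation}\label{wke}
g\ \text{ is weakly Einstein if and only if }\ \cL\ein=0.
\end{equation}
If we represent a traceless $h$ by the pair $(a,\zeta)=(h_{1\bar1},h_{2\bar1})\in\mathbb R\times\mathbb C$, then
\begin{equation}\label{opl}
\begin{aligned}
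\cL(a,\zeta)&=\bigl((A+C)a+\re[(F-F')\bar\zeta],\ (F-F')a+(B+\sca/4)\zeta+E\bar\zeta\bigr),\\
\ein&=\bigl((A-C)/2,\ F+F'\bigr).
\end{aligned}
\end{equation}
In particular, $\cL$ is self-adjoint and has trace $\sca$. Any line subbundle of the traceless Hermitian tensors is, locally, spanned by $(1,0)$ in a suitable frame.

We call a frame \emph{principal} if $F=F'$, that is, if $(1,0)$ is an eigenvector of $\cL$. We call it \emph{adapted} if $F=F'=0$ and $C=-A$.

\begin{lem}\label{adapt}
On the domain of an adapted frame $g$ is weakly Einstein, $\sca=4B$ and $\ein=(A,0)$, while $W=0$ wherever $B=E=0$. Conversely, a weakly Einstein K\"ahler surface has local adapted frames on any open set on which $\ein\ne0$, or on which $\operatorname{Ker}\cL$ is one-dimensional.
\end{lem}
\begin{proof}
The first claim follows from \eqref{wke} and \eqref{opl}. Where $B=E=0$, the curvature is that of a product of surfaces with Gaussian curvatures $A$ and $-A$, so that $W=0$. For the converse, let $(1,0)$ span the line containing $\ein$, or the kernel of $\cL$. Then $\cL(1,0)=0$ and $F+F'=0$.
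\end{proof}

\section{The structure equations}\label{se}
Fix a principal frame, and define functions $p,q,b,c$ by
\[
\phi=\Gamma_2^1=-q\,\theta^1+b\,\theta^2-\bar c\,\bar\theta^1+\bar p\,\bar\theta^2.
\]
A frame-dependent quantity $f$ has \emph{weight} $(i,j)$ if it is multiplied by $\varepsilon_1^i\varepsilon_2^j$ when each $v_k$ is multiplied by a unimodular function $\varepsilon_k$. The weights of $p,q,b,c,E,F$ are $(1,0)$, $(0,1)$, $(-1,2)$, $(2,-1)$, $(-2,2)$, $(-1,1)$. We write
\[
Df=df-(i\Gamma_1^1+j\Gamma_2^2)f=\textstyle\sum_k(D_kf\,\theta^k+\Db_kf\,\bar\theta^k).
\]
The operator $D_k$ raises the $k$th weight by one, and $\Db_k$ lowers it by one.

Switching $v_1$ with $v_2$ gives another principal frame, and causes the switch
\begin{equation}\label{mir}
(D_1,p,b,A,E,F)\ \longleftrightarrow\ (D_2,q,c,C,\bar E,\bar F).
\end{equation}
Every formula thus has a \emph{mirror image}. We use mirror images and complex conjugates of displayed formulae freely.

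The equations of Cartan read
\begin{gather*}
D\theta^1=-\phi\wedge\theta^2,\qquad D\theta^2=\bar\phi\wedge\theta^1,\qquad D\phi=\Omega_2^1,\\
d\Gamma_1^1=\Omega_1^1+\phi\wedge\bar\phi,\qquad d\Gamma_2^2=\Omega_2^2-\phi\wedge\bar\phi.
\end{gather*}
As $DDf=-(i\,d\Gamma_1^1+j\,d\Gamma_2^2)f$, we obtain the commutation rules
\begin{equation}\label{com}
\begin{array}{rl}
\mathrm{a)}&[D_1,D_2]f=pD_2f-qD_1f+(i-j)(pq-bc)f,\\[2pt]
\mathrm{b)}&[D_1,\Db_1]f=q\Db_2f-\bar qD_2f-[iA+jB+(i-j)(|q|^2-|c|^2)]f,\\[2pt]
\mathrm{c)}&[D_1,\Db_2]f=\bar bD_2f-c\Db_1f-[(i+j)\bar F+(i-j)(\bar pc-q\bar b)]f.
\end{array}
\end{equation}
The $\theta^1\wedge\theta^2$, $\theta^1\wedge\bar\theta^1$, $\theta^1\wedge\bar\theta^2$ and $\theta^2\wedge\bar\theta^1$ components of $D\phi=\Omega_2^1$ are
\begin{equation}\label{dph}
\begin{array}{rlrl}
\mathrm{a)}&D_1b+D_2q=q^2+bp,&\mathrm{b)}&\Db_1q-D_1\bar c=F+q\bar p-\bar qb,\\[2pt]
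\mathrm{c)}&D_1\bar p+\Db_2q=B+|b|^2+|c|^2,&\mathrm{d)}&D_2\bar c+\Db_1b=q\bar c+b\bar p-E.
\end{array}
\end{equation}
Next, the components of $\nabla R$ include
\begin{gather*}
\nabla R_{1\bar11\bar1}=dA+2(F\bar\phi+\bar F\phi),\qquad \nabla R_{1\bar12\bar2}=dB,\qquad \nabla R_{2\bar12\bar1}=DE,\\
\nabla R_{2\bar11\bar1}=DF+(2B-A)\phi+E\bar\phi,\qquad
\nabla R_{2\bar12\bar2}=DF-(2B-C)\phi-E\bar\phi.
\end{gather*}
The second Bianchi identity $\nabla_2R_{1\bar jk\bar l}=\nabla_1R_{2\bar jk\bar l}$ therefore gives
\begin{equation}\label{bia}
\begin{array}{rl}
\mathrm{a)}&D_2A+2(Fp+\bar Fb)=D_1F-(2B-A)q-Ec,\\[2pt]
\mathrm{b)}&D_2B=D_1F+(2B-C)q+Ec,\\[2pt]
\mathrm{c)}&D_1E=D_2F+(2B-A)b+Ep.
\end{array}
\end{equation}

If the frame is adapted and $\sca=4B$ is constant, \eqref{bia} and its mirror image become
\begin{equation}\label{csc}
\begin{array}{lll}
D_1A=2Ap,\quad&(2B-A)p+\bar Eb=0,\quad&D_1E=(2B-A)b+Ep,\\[2pt]
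D_2A=2Aq,&(2B+A)q+Ec=0,&D_2\bar E=(2B+A)c+\bar Eq.
\end{array}
\end{equation}
Where $A\ne0$, we may then apply \eqref{com} to $f=\log|A|$, obtaining
\begin{equation}\label{cml}
D_1q=D_2p,\qquad D_1\bar p=\Db_1p,\qquad D_1\bar q-\Db_2p=\bar bq-c\bar p.
\end{equation}

\section{The scalar-flat system}\label{sf}
Throughout Sect.\,\ref{sf} and~\ref{rl} we assume that, on some nonempty open set,
\begin{equation}\label{ass}
\text{there is an adapted frame with }\ B=0\ \text{ and }\ AE\ne0.
\end{equation}
We shrink this set whenever convenient. Let
\[
k=A/\bar E,\quad \kappa=|k|^2,\quad \sigma=1+\kappa,\quad G=A/(2\kappa),\quad x=|p|^2,\quad y=|q|^2.
\]
The weight of $k$ is $(-2,2)$. By \eqref{csc},
\begin{equation}\label{bck}
b=kp,\qquad c=-\bar kq,\qquad \Db_1k=\sigma k\bar p,\qquad D_2k=\sigma kq.
\end{equation}
Equations (\ref{dph}-c) and (\ref{dph}-d) now state that $\Db_1p+\Db_2q=\kappa(x+y)$ and $\Db_1p-\Db_2q=\kappa(y-x)-2G$, both derivatives being real by \eqref{cml}. Hence
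\begin{equation}\label{lap}
\Db_1p=\kappa y-G,\qquad \Db_2q=\kappa x+G.
\end{equation}

\begin{lem}\label{pqnz}
Neither $p$ nor $q$ vanishes on a nonempty open set.
\end{lem}
\begin{proof}
By symmetry it suffices to consider $q$. If $q=0$, then $c=0$, and \eqref{lap} gives $A=-2\kappa^2x$, so that $p\ne0$. From (\ref{dph}-a) and its mirror image, $D_1b=bp$ and $D_1p=p^2$. Thus $D_1k=0$, $D_1\kappa=\sigma\kappa p$ and, by \eqref{lap}, $D_1x=\sigma xp$. Therefore $D_1A=3\sigma Ap$. As $\sigma>1$, this contradicts \eqref{csc}.
\end{proof}

We may thus assume that $pq\ne0$, and define functions of weight $(0,0)$ by
\begin{gather*}
D_1k=\mu kp,\qquad D_2\bar k=\nu\bar kq,\qquad \mu=\kappa-3-2S,\qquad \nu=\kappa-3-2T,\\
D_1p=Up^2,\quad D_2q=Vq^2,\quad D_1q=D_2p=\rho\,pq,\quad D_1\bar q=Xp\bar q,\quad \Db_2p=Yp\bar q,\\
z=\frac{\bar k\bar pq}{p\bar q},\qquad Z=S+\bar T,\qquad t=y/x,\qquad \gamma=G/x.
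\end{gather*}
Note that $|z|^2=\kappa$ and $zt=\bar kq^2/p^2$, while
\begin{equation}\label{dka}
D_1\kappa=2\kappa(\kappa-1-S)p,\qquad D_1G=2(2-\kappa+S)Gp.
\end{equation}
The mirror operation \eqref{mir}, denoted by $*$, fixes $\kappa$ and $\rho$, switches $S$ with $T$, $U$ with $V$ and $X$ with $\bar Y$, and has
\[
k^*=-\bar k,\quad z^*=-\bar z,\quad G^*=-G,\quad t^*=1/t,\quad \gamma^*=-\gamma/t.
\]

\begin{lem}\label{first}
One has
\begin{gather}
\sigma(U-1)=zt\nu-\kappa\mu,\qquad \sigma(V-1)=-\bar z\mu/t-\kappa\nu,\label{uav}\\
X=Z+1-\kappa+z,\qquad Y=Z+1-\kappa-z,\label{xay}\\
Z=z(\bar S-T).\label{rel}
\end{gather}
\end{lem}
\begin{proof}
Equation (\ref{dph}-a) and its mirror image read $\kappa(\mu+U-1)+zt(V-1)=0$ and $U-1=zt(\nu+V-1)$, which gives \eqref{uav}. Next, \eqref{cml} yields $X-Y=2z$, while (\ref{dph}-b) and the conjugate of its mirror image are
\[
\bar X+\bar z(\mu+X)=1-\bar z,\qquad \bar Y-\bar z(\bar\nu+Y)=1+\bar z.
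\]
Their difference gives $X+Y=-4-\mu-\bar\nu$, and hence \eqref{xay}. The first of them then becomes the conjugate of \eqref{rel}.
\end{proof}

\begin{rem}\label{known}
Written in a real frame, \eqref{rel} is the pair of constraints (a)--(b) in \cite[Sect.\,1]{DKP}.
\end{rem}

Since $|z|^2=\kappa$, the conjugate of \eqref{rel} is equivalent to $z(\bar S+T)=\kappa(S-\bar T)$. Combining this with \eqref{rel}, we get
\begin{equation}\label{zst}
2zT=(\kappa-1)S-\sigma\bar T,\qquad 2\bar zS=\sigma\bar S+(1-\kappa)T,\qquad \bar zZ=\kappa(\bar S-T).
\end{equation}

\begin{lem}\label{secnd}
The functions $m=Sp$ and $n=Tq$ satisfy
\begin{equation}\label{dmn}
\begin{array}{rl}
\mathrm{a)}&\Db_1m=2\sigma G+\kappa(S-\bar S)x-(4\kappa+\bar T)y,\\[2pt]
\mathrm{b)}&D_2m=(\sigma S-\kappa T-2\rho-2\kappa)pq,\\[2pt]
\mathrm{c)}&\Db_1n-D_2\bar m=-\bar zZ\,\bar pq.
\end{array}
\end{equation}
\end{lem}
\begin{proof}
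Applying (\ref{com}-b) and (\ref{com}-a) to $k$, and using \eqref{bck} and \eqref{lap}, we find that
\begin{align*}
\Db_1(\mu p)&=2\kappa(\kappa-1-S)x+\sigma(\kappa y-G)+(4\kappa+2\bar T)y-4\kappa G,\\
D_2(\mu p)&=\sigma(\rho+2\kappa-2S)pq.
\end{align*}
As $2m=(\kappa-3)p-\mu p$, this gives a) and b). Also, $m=(\kappa-1)p-\frac12D_1\log\kappa$, so that the left-hand side of c) equals
\[
\Db_1[(\kappa-1)q]-D_2[(\kappa-1)\bar p]+\tfrac12[D_2,\Db_1]\log\kappa.
\]
By \eqref{dka}, \eqref{xay} and the mirror image of (\ref{com}-c), this is $\bar pq$ times
\[
2\kappa(T-\bar S)+2(\kappa-1)\bar z-\bar z(2\kappa-2-Z).
\]
Now c) follows from \eqref{zst}.
\end{proof}

The next lemma is the first of our two integrability conditions.

\begin{lem}\label{third}
With $\vartheta=\kappa^2+4\kappa-1$, one has
\begin{equation}\label{int}
(\sigma-\bar S)(\rho-\kappa)=\alpha+\beta T+2(1-\kappa)^2\bar z/\sigma
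\end{equation}
for the real functions $\alpha=4\gamma-4\kappa^2-2\kappa\vartheta t/\sigma$ and $\beta=\gamma+(\vartheta t+1+3\kappa^2)/\sigma$.
\end{lem}
\begin{proof}
We evaluate $D_1D_2\bar p/(xq)$ in two ways. By (\ref{com}-a) and \eqref{lap},
\[
D_1D_2\bar p=D_2(\kappa y-G)+(\bar Y-\sigma)xq-(\kappa y-G)q,
\]
which leads to the value
\[
(3\kappa-3-2T)\gamma+\kappa t(2\kappa-3-2T+V)+\kappa^2-2\kappa+\bar Z-\bar z.
\]
On the other hand, \eqref{xay} states that $D_2\bar p=\bar mq+\bar pn+(1-\kappa)\bar pq-kp\bar q$. Applying $D_1$ and using \eqref{dmn}, we get the value
\[
(\bar S-\sigma)\rho+(1+3\kappa-T)\gamma+[(\kappa-1)T-3\kappa-\kappa^2]t+\kappa\bar S+\sigma T-2\kappa^2-\bar z(\mu+U+X).
\]
Equating the two gives \eqref{int}, after the following substitutions, which come from \eqref{uav}, \eqref{xay} and \eqref{zst}:
\begin{align*}
\kappa tV+\bar z(\mu+U)&=\kappa t+\bar z+(1-\kappa)(\kappa t\nu+\bar z\mu)/\sigma,\\
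\bar z\mu&=(\kappa-3)\bar z-\sigma\bar S-(1-\kappa)T,\\
\bar zX&=\kappa(\bar S-T)+(1-\kappa)\bar z+\kappa.\qedhere
\end{align*}
\end{proof}

\section{A reality lemma}\label{rl}
The following fact is the central step in the proof of Theorem~\ref{local}.

\begin{lem}\label{reall}
The functions $S$ and $T$ are real.
\end{lem}
\begin{proof}
Let $\xi=\im S$, $\eta=\im T$, and
\[
P=x\xi+y\eta,\qquad Q=x\xi-y\eta.
\]
By \eqref{rel},
\begin{equation}\label{imz}
\im[z(\bar S-T)]=\im Z=\xi-\eta.
\end{equation}
We derive two linear equations for $P$ and $Q$, and then a conservation law.

\smallskip
\emph{The first equation.} Multiply \eqref{int} by $\sigma-\bar T$, subtract the mirror image of the result, and take imaginary parts. The left-hand sides cancel. Since $\im[(\sigma-\bar T)(\alpha+\beta T)]=(\alpha+\sigma\beta)\eta$, it follows from \eqref{imz} that
\[
(\alpha+\sigma\beta)\eta-(\alpha+\sigma\beta)^*\xi=2(1-\kappa)^2(\xi-\eta)/\sigma.
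\]
Here $\alpha+\sigma\beta=(\kappa+5)\gamma+(1-\kappa)\vartheta t/\sigma+1-\kappa^2$. After multiplication by $xy$ this becomes
\[
(\kappa+5)GP+\frac{1-\kappa}{\sigma}\Bigl([(\kappa^2+3)x+\vartheta y]\,y\eta-[(\kappa^2+3)y+\vartheta x]\,x\xi\Bigr)=0,
\]
that is,
\begin{equation}\label{one}
[(\kappa+5)G+2(1-\kappa)^2(x-y)/\sigma]\,P=(1-\kappa^2)(x+y)\,Q.
\end{equation}

\smallskip
\emph{The second equation.} The first equality in \eqref{zst} reads
\[
2\bar k\bar pn+(1-\kappa)m\bar q+\sigma p\bar n=0.
\]
Apply $\Db_1$ and divide by $x\bar q$. The result is $2z\Db_1n/(\bar pq)+K=0$, where
\begin{align*}
K={}&2zT(\bar\mu+\bar U)+2\kappa(\kappa-1-\bar S)(\bar T-S)\\
&+(1-\kappa)(\Db_1m/x+S\bar\rho)+\sigma[(\kappa t-\gamma)\bar T+\Db_1\bar n/(\bar p\bar q)].
\end{align*}
By \eqref{uav}, \eqref{zst} and \eqref{dmn},
\begin{align*}
K={}&2(1-\kappa+\bar S)[(1+\kappa^2)S/\sigma+(1-\kappa)\bar T]+2\kappa tT(\kappa-3-2\bar T)/\sigma\\
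&+(1-\kappa)[2\sigma\gamma+\kappa(S-\bar S)-(4\kappa+\bar T)t+S\bar\rho]\\
&+\sigma[(\kappa t-\gamma+\sigma)\bar T-\kappa\bar S-2\bar\rho-2\kappa].
\end{align*}
The conjugate of the mirror image of our equation is $-2zD_2\bar m/(\bar pq)+\overline{K^*}=0$. Adding the two and using (\ref{dmn}-c), we get $K+\overline{K^*}=2\kappa Z$. Hence
\begin{equation}\label{imk}
\im K-\im K^*=2\kappa(\xi-\eta).
\end{equation}

Mirror-invariant terms in $\im K$ do not contribute to \eqref{imk}. We may therefore work modulo $\im\rho$, $\im z$, $\im(ST)$ and $\xi+\eta$, with coefficients depending on $\kappa$. Writing $\equiv$ for this relation, we have
\begin{align*}
\im K\equiv{}&(1-\kappa)\im(S\bar\rho)+\sigma\gamma\eta+[2\kappa(\kappa-3)/\sigma+1-\kappa-\kappa\sigma]\,t\eta\\
&+[2(1-\kappa)(1+\kappa^2)/\sigma+2\kappa(1-\kappa)+\kappa\sigma]\,\xi-[2(1-\kappa)^2+\sigma^2]\,\eta.
\end{align*}
The imaginary part of \eqref{int} gives $\im(S\bar\rho)\equiv\kappa\xi+\beta\eta$. Therefore
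\[
\im K\equiv2(\gamma-\kappa\sigma t)\eta+2(\kappa^2+2)\xi,
\]
and \eqref{imk} turns into $(\gamma-\kappa\sigma t)\eta+(\gamma+\kappa\sigma)\xi/t+(\kappa^2-\kappa+2)(\xi-\eta)=0$. Multiplied by $xy$, this reads
\begin{equation}\label{two}
[G+(\kappa-1)(x-y)]\,P+(\kappa^2+1)(x+y)\,Q=0.
\end{equation}
Eliminating $Q$ from \eqref{one} and \eqref{two}, and recalling that $2\kappa G=A$, we obtain
\begin{equation}\label{det}
[\sigma^2(\kappa^3+4\kappa^2+\kappa+6)A+2\kappa(1-\kappa)^4\,\sigma(x-y)]\,P=0.
\end{equation}

\smallskip
\emph{The conservation law.} Define a real vector field $H$ by $Hf=\im(\bar pD_1f+\bar qD_2f)$, for real functions $f$ of weight $(0,0)$. By \eqref{csc} and \eqref{dka},
\[
HA=0,\qquad H\kappa=-2\kappa P.
\]
Also, $H(x-y)=\im[Ux^2-Vy^2+(\bar Y-X)xy]$. From \eqref{uav}, \eqref{xay} and \eqref{imz},
\[
\sigma\im(Ux^2-Vy^2)=2\kappa(x^2\xi-y^2\eta)+2xy(\xi-\eta),\qquad \im(\bar Y-X)=-2(\xi-\eta).
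\]
Thus $\sigma H(x-y)=2\kappa(x-y)P$, and so $H[\sigma(x-y)]=0$.

Suppose that $P\ne0$ somewhere. Along a short integral curve of $H$, the functions $A$ and $\sigma(x-y)$ are constant, while $\kappa$ sweeps out an interval. The bracket in \eqref{det} is then a polynomial in $\kappa$ with constant coefficients, which must vanish identically. This is impossible, as its constant term is $6A\ne0$. Hence $P=0$. By \eqref{two}, $Q=0$ as well, and so $\xi=\eta=0$.
\end{proof}

\section{Proof of Theorem~\ref{local}}\label{pl}
It suffices to show that \eqref{ass} is impossible. In fact, Lemma~\ref{adapt} then implies that at each point $\ein=0$ or $W=0$. By (C), one of the two tensors vanishes identically, and the theorem follows from (A) and (B).

Assume \eqref{ass}, so that $S$ and $T$ are real by Lemma~\ref{reall}. If $S=T$ on an open set, then $S=T=0$ there, by \eqref{rel}. Adding (\ref{dmn}-a) to its mirror image, we get $\kappa(x+y)=0$, a contradiction. We may therefore assume that $w=(S-T)/2\ne0$. Now \eqref{rel} shows that $z$ is real, and
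\[
\kappa=z^2,\qquad S=(z+1)w,\qquad T=(z-1)w,\qquad Z=2zw.
\]
The imaginary parts of \eqref{int} and of its mirror image are $(\sigma-S)\im\rho=0$ and $(\sigma-T)\im\rho=0$. Thus $\rho$ is real as well.

Let $\delta_1=p^{-1}D_1$ and $\delta_2=q^{-1}D_2$, acting on functions of weight $(0,0)$. These are complex vector fields and, by (\ref{com}-a),
\begin{equation}\label{brk}
[\delta_1,\delta_2]=(\rho-1)(\delta_1-\delta_2).
\end{equation}
From (\ref{dmn}-b) and its mirror image,
\begin{equation}\label{dst}
\delta_1T=(\sigma-\rho)T-\kappa S-2\rho-2\kappa,\qquad \delta_2S=(\sigma-\rho)S-\kappa T-2\rho-2\kappa.
\end{equation}
Both expressions are real, so that (\ref{dmn}-c) reads $\delta_1T-\delta_2S+TX-SY=-zZ$. By \eqref{dst} and \eqref{xay}, this is $2w(\rho-Z-2+\kappa)=0$. Hence
\[
\rho=2zw+2-z^2.
\]
Equations \eqref{dka} and \eqref{dst} now form a closed system for $z$ and $w$:
\begin{equation}\label{sys}
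\begin{array}{ll}
\delta_1z=z(z+1)(z-1-w),\quad&(z-1)\,\delta_1w=z(3-z)w^2+(1-4z-3z^2)w-4,\\[2pt]
\delta_2z=z(z-1)(z+1-w),&(z+1)\,\delta_2w=-z(3+z)w^2-(1+4z-3z^2)w-4.
\end{array}
\end{equation}
Since $\delta_1z-\delta_2z=-2zw\ne0$, we have $dz\ne0$, and we may assume that $z^2\ne1$.

Suppose first that $dz\wedge dw\ne0$ somewhere. Then \eqref{brk}, applied to $w$ and evaluated by \eqref{sys}, is an identity between rational functions of two independent variables $z,w$. These functions are regular at $z=0$, where
\[
\delta_1z=\delta_2z=0,\qquad \delta_1w=4-w,\qquad \delta_2w=-4-w,\qquad \rho=2.
\]
At $z=0$ the identity reads $-8=8$, which is absurd.

Consequently, $dz\wedge dw=0$, and so $\delta_1z\,\delta_2w=\delta_2z\,\delta_1w$. By \eqref{sys}, this means that
\[
\Psi(z,w)=3zw^3+(1-5z^2)w^2+3z(1+z^2)w+4=0.
\]
Then $\Psi_1=(z-1)\,\delta_1\Psi$ vanishes too. According to \eqref{sys}, $\Psi_1$ is a polynomial in $z,w$, and
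\[
\Psi(1,w)=3w^3-4w^2+6w+4,\qquad \Psi_1(1,w)=2(w^2-3w-2)(9w^2-8w+6).
\]
These two polynomials have no common root. Namely, $\Psi(1,w)$ is congruent to $27w+14$ modulo $w^2-3w-2$, whose roots are irrational. The factor $9w^2-8w+6$ is the derivative of $\Psi(1,w)$ and has no real roots, while a multiple root of a real cubic must be real.

The leading coefficient $3z$ of $\Psi$ is nonzero at $z=1$. The resultant of $\Psi$ and $\Psi_1$ with respect to $w$ is therefore a polynomial in $z$ which is nonzero at $z=1$. Our function $z$ takes values in the finite set of its roots, contrary to $dz\ne0$. This completes the proof.

\section{Proof of Theorem~\ref{cpact}}\label{pc}
Both of the following lemmas are local. They concern a weakly Einstein K\"ahler surface with constant scalar curvature.

\begin{lem}\label{extrm}
If $\sca>0$, then $|\ein|$ has no positive local maximum. If $\sca<0$, then $|\ein|$ has no positive local minimum.
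\end{lem}
\begin{proof}
Near such an extremum $o$, choose an adapted frame with $A>0$, switching $v_1$ and $v_2$ if necessary. By \eqref{csc}, $p=q=0$ at $o$. At this point $2A\,D_1\bar p$ and $2A\,\Db_2q$ are the diagonal entries of the complex Hessian of $A$. If $\sca=4B>0$ and $o$ is a maximum, this contradicts (\ref{dph}-c).

Now let $B<0$ and let $o$ be a minimum, so that $D_1\bar p\ge0$ and $\Db_2q\ge0$ at $o$. By (\ref{dph}-c), $b$ and $c$ are not both zero at $o$, and so \eqref{csc} gives $E(o)=0$. Applying $\Db_1$ to $(2B-A)p+\bar Eb=0$, we get
\[
(2B-A)(\Db_1p+|b|^2)=0\quad\text{at }\,o.
\]
As $2B-A<0$, it follows that $b(o)=0$, and hence $c\ne0$ near $o$.

Set $a=2B+A$, so that $E=-aq/c$. Applying $\Db_2$ to $aq+Ec=0$ and using \eqref{csc}, we obtain
\[
2A|q|^2+a\bigl(\Db_2q+|c|^2-|q|^2-q\,\Db_2c/c\bigr)=0.
\]
The factor in parentheses is positive at $o$, and has a positive real part nearby. Therefore $a(o)=0$. Since $o$ is a minimum, $a\ge0$ near $o$, and the last equation forces $a=q=0$ there.

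Thus $A=-2B$ is constant and, by \eqref{csc}, $p=E=b=0$. From (\ref{dph}-c) and (\ref{dph}-b) we get $|c|^2=-B$ and $\Db_1c=0$, whence also $D_1c=0$. Now (\ref{com}-b), for $f=c$, gives $0=2A-B-3|c|^2=-2B$, a contradiction.
\end{proof}

\begin{lem}\label{zeros}
If $\sca<0$ and $\ein$ vanishes at some point $o$, then $\ein$ vanishes identically.
\end{lem}
\begin{proof}
Suppose not. By (C), $\ein\ne0$ on a dense set, and so $\det\cL=0$ everywhere, due to \eqref{wke}. As $\operatorname{tr}\cL=\sca\ne0$, the kernel of $\cL$ at $o$ has dimension one or two.

If the dimension is one, it is also one near $o$, and Lemma~\ref{adapt} provides an adapted frame. By \eqref{csc}, $dA$ equals $A$ times a smooth $1$-form. Since $A(o)=0$, it follows that $A=0$ near $o$, a contradiction.

The eigenvalues of $\cL$ at $o$ are therefore $\sca,0,0$. Choose a real-analytic principal frame near $o$ in which $(1,0)$ is an eigenvector for the simple eigenvalue close to $\sca$. With $\lambda=B+\sca/4$, \eqref{wke} and \eqref{opl} give
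\begin{equation}\label{lfe}
A=C,\qquad \ein=(0,2F),\qquad \lambda F+E\bar F=0,\qquad \lambda=E=F=0\ \text{ at }\,o.
\end{equation}
Here $A+B=\sca/4$ is constant, and $\Lambda=2B-A$ equals $3\lambda-\sca$. Thus \eqref{bia} and its mirror image read
\begin{equation}\label{bib}
\begin{array}{lll}
D_1F=Fp+\bar Fb,\ &\Lambda q=D_2\lambda-D_1F-Ec,\ &\Lambda b=D_1E-D_2F-Ep,\\[2pt]
D_2\bar F=\bar Fq+Fc,&\Lambda p=D_1\lambda-D_2\bar F-\bar Eb,&\Lambda c=D_2\bar E-D_1\bar F-\bar Eq.
\end{array}
\end{equation}

\smallskip
\emph{The order of vanishing.} Let $F_d$ be the first nonzero homogeneous term of the Taylor series of $F$ at $o$, and let $d\ge1$ be its degree. We use the linear coordinates $\zeta_1,\zeta_2$ on $T_oM$ dual to $v_1,v_2$. By the first column of \eqref{bib}, $F_d$ is a polynomial in $\bar\zeta_1$ and $\zeta_2$ alone, so that $F_d$ and $\bar F_d$ are coprime.

If $\lambda$ is not identically zero, \eqref{lfe} shows that its leading term is divisible by $\bar F_d$ and, being real, by $F_d$ as well. In any case, $\lambda$ and $E$ vanish at $o$ to order at least $2d$. If $d\ge2$, then \eqref{bib} implies that $b,c$ vanish at $o$, and $p,q$ vanish there to second order. This contradicts (\ref{dph}-c), since $B(o)=-\sca/4\ne0$.

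Hence $d=1$, and $dF,d\bar F$ are linearly independent at $o$. In the ring of complex-valued real-analytic germs at $o$, the elements $F$ and $\bar F$ are then non-associated primes. By \eqref{lfe},
\[
\lambda=f|F|^2,\qquad E=-fF^2
\]
for some real germ $f$. We set $\chi=1-\sca f$.

\smallskip
\emph{First-order consequences.} Let $\cI$ be the ideal generated by $F$ and $\bar F$. From \eqref{bib} we see that $D_1F,D_2\bar F,p,q\in\cI$, and then that
\begin{equation}\label{mdi}
D_2F\equiv\sca b,\quad D_1\bar F\equiv\sca c,\quad \sca q\equiv\chi b\bar F,\quad \sca p\equiv\chi cF\pmod{\cI^2}.
\end{equation}
Thus $\Db_2q=\chi|b|^2$ and $D_1\bar p=\chi|c|^2$ at $o$, and (\ref{dph}-c) becomes
\[
(\chi-1)(|b|^2+|c|^2)=-\sca/4>0\quad\text{at }\,o.
\]
Next, (\ref{com}-c) applied to $F$ gives $\sca(|c|^2-|b|^2)=\sca(|b|^2-|c|^2)$ at $o$. Therefore
\begin{equation}\label{sgn}
\chi>1\quad\text{and}\quad bc\ne0\quad\text{at }\,o.
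\end{equation}

\smallskip
\emph{The contradiction.} We evaluate (\ref{dph}-a) modulo the ideal $\cJ\supseteq\cI^2$ generated by $\bar F$ and $F^2$. Put $\Theta=bcF$. From \eqref{bib} and \eqref{mdi}, modulo $\cJ$,
\begin{gather*}
D_2D_2\lambda\equiv3(1-\chi)\Theta,\qquad D_2D_1F\equiv(2\chi+1)\Theta,\qquad D_2(Ec)\equiv2(\chi-1)\Theta,\\
D_1D_1E\equiv2(\chi-1)\Theta,\qquad bD_1\Lambda\equiv3(1-\chi)\Theta,\qquad qD_2\Lambda\equiv D_1(Ep)\equiv0.
\end{gather*}
By (\ref{com}-a), also $D_1D_2F\equiv D_2D_1F+pD_2F+2\Theta\equiv(3\chi+3)\Theta$. Applying $D_2$ to the formula for $\Lambda q$ in \eqref{bib}, and $D_1$ to the formula for $\Lambda b$, we obtain
\[
\sca D_2q\equiv(7\chi-4)\Theta,\qquad \sca D_1b\equiv(8-2\chi)\Theta.
\]
On the other hand, $\sca(q^2+bp)\equiv\chi\Theta$. Thus (\ref{dph}-a) states that $4(\chi+1)bcF\in\cJ$. This means that $(\chi+1)bc=0$ at $o$, contrary to \eqref{sgn}.
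\end{proof}

Let $M$ now be compact and not Einstein. The maximum of $|\ein|$ is positive, so that Lemma~\ref{extrm} excludes $\sca>0$. If $\sca<0$, the minimum of $|\ein|$ can be neither positive, by Lemma~\ref{extrm}, nor zero, by Lemma~\ref{zeros}. Hence $\sca=0$, and Theorem~\ref{local} applies. Being complete, $M$ is covered by the product of a sphere and a hyperbolic plane with opposite curvatures. This proves Theorem~\ref{cpact}.

\section{New examples: proof of Theorem~\ref{exmpl}}\label{ne}
The metric $g$ of Theorem~\ref{exmpl} arises from the Ricci-flat semi-flat metric of Greene, Shapere, Vafa and Yau \cite{GSVY} when the base term $(\im\tau)|d\zeta|^2$ is replaced by $h=|d\zeta|^2/\im\tau$. It is an almost-product K\"ahler metric in the sense of \cite{DP}.

Use $\zeta$ and $u+\tau v$ as holomorphic coordinates. The $(1,0)$-forms are spanned by $d\zeta$ and $du+\tau\,dv$, so that $g$ is Hermitian. Its fundamental form is the sum of $du\wedge dv$ and the area form of $h$, and is therefore closed.

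The determinant of $g$ in these coordinates is a constant multiple of $(\im\tau)^{-2}$. Hence the Ricci form of $g$ is twice the pullback of the Ricci form of $h$. The Gaussian curvature of $h$ is
\[
K=-|\tau'|^2/(2\im\tau).
\]
Choose a frame with $v_1$ tangent to the curves $\Sigma\times\{(u_0,v_0)\}$. Then $\ric_{1\bar1}=2K$ and $\ric_{2\bar2}=0$.

Each of these curves is the fixed-point set of the holomorphic isometry
\[
(\zeta,u,v)\mapsto(\zeta,\,2u_0-u,\,2v_0-v),
\]
which sends $v_1,v_2$ to $v_1,-v_2$ along the curve. Consequently, $F=F'=0$. The curves are also totally geodesic, so that $A=K$. From $A+B=2K$ and $B+C=0$ we get $B=K$ and $C=-K$. The frame is thus adapted. By Lemma~\ref{adapt}, $g$ is weakly Einstein, with $\sca=4K$ and $\ein=(K,0)$. Since $K$ is not identically zero, $g$ is proper.

Finally, where $\tau'\ne0$, the curves are the leaves of the Ricci eigendistribution with a nonzero eigenvalue. Thus $g$ determines $h$, and also the hyperbolic metric $-2Kh=|d\tau|^2/(\im\tau)^2$. With $\tau$ used as a local coordinate,
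\[
h=|d\zeta/d\tau|^2\,|d\tau|^2/\im\tau.
\]
The local isometry type of $g$ therefore determines the modulus of the arbitrary nonvanishing holomorphic function $d\zeta/d\tau$, up to the action of the three-dimensional isometry group of the hyperbolic plane. This proves the last assertion of Theorem~\ref{exmpl}.

\begin{thebibliography}{99}

\bibitem{AAD}
V.\,Apostolov, J.\,Armstrong and T.\,Dr\u aghici, \textit{Local rigidity of certain classes of almost K\"ahler $4$-manifolds}, Ann. Global Anal. Geom. \textbf{21} (2002), 151--176.

\bibitem{DEKP}
A.\,Derdzinski, Y.\,Euh, S.\,Kim and J.\,H.\,Park, \textit{On weakly Einstein K\"ahler surfaces}, Internat. J. Math. \textbf{36} (2025), no.~14, 2550057; arXiv:2501.00649.

\bibitem{DKP}
A.\,Derdzinski, S.\,Kim and J.\,H.\,Park, \textit{Scalar-flat K\"ahler surfaces whose Weyl tensor annihilates the Ricci form}, Mediterr. J. Math., to appear; arXiv:2604.26696.

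\bibitem{DP}
A.\,Derdzinski and J.\,H.\,Park, \textit{Almost-product K\"ahler surfaces}, preprint, arXiv:2608.17710.

\bibitem{DPS}
A.\,Derdzinski, J.\,H.\,Park and W.\,Shin, \textit{Weakly Einstein curvature tensors}, Glasg. Math. J., to appear; arXiv:2504.18752.

\bibitem{EPS}
Y.\,Euh, J.\,H.\,Park and K.\,Sekigawa, \textit{A curvature identity on a $4$-dimensional Riemannian manifold}, Results Math. \textbf{63} (2013), 107--114.

\bibitem{GHMV}
E.\,Garc\'{\i}a-R\'{\i}o, A.\,Haji-Badali, R.\,Mari\~no-Villar and M.\,E.\,V\'azquez-Abal, \textit{Locally conformally flat weakly-Einstein manifolds}, Arch. Math. (Basel) \textbf{111} (2018), 549--559.

\bibitem{GHP}
R.\,Geroch, A.\,Held and R.\,Penrose, \textit{A space-time calculus based on pairs of null directions}, J. Math. Phys. \textbf{14} (1973), 874--881.

\bibitem{GSVY}
B.\,R.\,Greene, A.\,Shapere, C.\,Vafa and S.-T.\,Yau, \textit{Stringy cosmic strings and noncompact Calabi-Yau manifolds}, Nuclear Phys. B \textbf{337} (1990), 1--36.

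\bibitem{morrey}
C.\,B.\,Morrey, Jr., \textit{On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations}, I, Amer. J. Math. \textbf{80} (1958), 198--218.

\bibitem{tanno}
S.\,Tanno, \textit{$4$-dimensional conformally flat Kaehler manifolds}, Tohoku Math. J. \textbf{24} (1972), 501--504.

\end{thebibliography}
\end{document}
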